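\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sym}{sym}

\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\CE}{\mathrm{CE}}

\title[Vogel universality in tensor categories]
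{Vogel universality for simple Lie algebras in symmetric tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a central simple Lie algebra with nondegenerate Killing form in a symmetric tensor category over an algebraically closed field of characteristic $0$ or $p\geq7$. We prove that $\g$ satisfies Vogel's universal relation: modulo the invariant line, the split Casimir operator on $S^2\g$ is annihilated by a cubic polynomial. Thus $\g$ has Vogel parameters and obeys Vogel's dimension formula. The category need not be semisimple or of moderate growth, and $\g$ need not have a Cartan subalgebra. The main step is to show that $\g$ has at most two independent invariant curvature tensors. We also prove that if $\g$ has a cubic invariant, then $\one\oplus\g$ is an associative algebra.

These results apply to every simple linearly reductive Lie algebra in the Verlinde category $\Ver_p^+$, of any rank. Such a Lie algebra is $\mathfrak{sl}(L_n)$ if it contains $L_5$, and it belongs to Deligne's exceptional series if it does not contain $L_7$.
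\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\g$ be a complex simple Lie algebra, and let $\Omega=\sum e_i\otimes e^i$ be the inverse of its Killing form. Vogel \cite{Vog99,Vog11} discovered that the eigenvalues of $\Omega$ on the complement of the invariant line in $S^2\g$ are among three numbers $-\alpha,-\beta,-\gamma$, where
\[
 \alpha+\beta+\gamma=\tfrac12,\qquad
 \dim\g=\frac{(\alpha-1)(\beta-1)(\gamma-1)}{\alpha\beta\gamma}.
\]
The classical series fill out lines in this plane of parameters, and Deligne's exceptional series \cite{Del96} lies on the line $\gamma=\frac13$. Vogel verified these facts using the classification, and Landsberg and Manivel \cite{LM06} interpreted the parameters in terms of roots. The purpose of this paper is to prove that Vogel's relation holds for simple Lie algebras in an arbitrary symmetric tensor category, where neither roots nor a classification are available.

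The motivating case is that of linearly reductive Lie algebras in the even Verlinde category $\Ver_p^+$. They are the unknown ingredient in the classification of semisimple symmetric tensor categories of moderate growth in characteristic $p$; see \cite[Section~4]{CEO24}. Newton \cite{New26} classified the simple ones of length at most $3$ and found one which is missing from the list conjectured in \cite{CEO24}. Etingof and Hu \cite{EH26} computed their cohomology and proved that they never contain the unit object. In particular they have no tori, so the usual structure theory cannot begin.

Our setting is as follows. Let $\kk$ be an algebraically closed field of characteristic $0$ or $p\geq7$, and let $\cC$ be a symmetric tensor category over $\kk$ in the sense of \cite{EGNO15}. A Lie algebra in $\cC$ is an object with a skew-symmetric bracket satisfying the Jacobi identity. For a $\g$-module $V$, let $V^\g$ be the largest subobject on which $\g$ acts by zero. We call $\g$ \emph{central simple} if it has no proper nonzero ideals and $(\g\otimes\g^*)^\g\cong\one$. The Killing form is $(x,y)=\Tr(\ad x\ad y)$.

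A \emph{curvature tensor} on $\g$ is a morphism $T:\g^{\otimes4}\to\one$ such that
\begin{gather*}
 T(x,y,z,v)=-T(y,x,z,v)=T(z,v,x,y),\\
 T(x,y,z,v)+T(x,z,v,y)+T(x,v,y,z)=0.
\end{gather*}
The last condition is the Bianchi identity. Two $\g$-invariant examples are
\[
 R_0(x,y,z,v)=(x,z)(y,v)-(x,v)(y,z),\qquad R_1(x,y,z,v)=([x,y],[z,v]).
\]
When the Killing form is nondegenerate, let $E$ be the composite $S^2\g\to\one\to S^2\g$ of this form and its inverse.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\g$ be a central simple Lie algebra in $\cC$ with nondegenerate Killing form. Then:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item every invariant curvature tensor on $\g$ is a linear combination of $R_0$ and $R_1$;
\item there exist $\alpha,\beta,\gamma\in\kk$ with $\alpha+\beta+\gamma=\frac12$ such that
\[
 (\Omega+\alpha)(\Omega+\beta)(\Omega+\gamma)=\alpha\beta\gamma\,E\quad\text{on }S^2\g,
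\]
and consequently $\alpha\beta\gamma\dim\g=(\alpha-1)(\beta-1)(\gamma-1)$;
\item if $\g$ has a nonzero invariant symmetric cubic form, then $\one\oplus\g$ has an associative multiplication with unit $\one$ whose commutator restricts to the bracket of $\g$.
\end{enumerate}
\end{theorem}

Let $X$ be the kernel of the bracket $\wedge^2\g\to\g$. The proof of (ii) produces a canonical unordered triple $(\alpha,\beta,\gamma)$ when $X\neq0$. We call it the \emph{Vogel parameters} of $\g$. For $X=0$, as for $\mathfrak{sl}_2$, any triple as in (ii) will do.

In the linearly reductive case we obtain the decomposition of the tensor square.

\begin{theorem}\label{thm:square}
In Theorem~\ref{thm:main}, assume in addition that all tensor powers of $\g$ are semisimple $\g$-modules. Let $Y_\lambda$ be the $(-\lambda)$-eigenspace of $\Omega$ on the kernel of $E$. Then
\[
 \wedge^2\g=\g\oplus X,\qquad
 S^2\g=\one\oplus\bigoplus_{\lambda\in\{\alpha,\beta,\gamma\}}Y_\lambda,
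\]
and the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item $X$ is zero, simple, or the sum of two mutually dual simple modules.
\item $Y_\lambda$ is zero or simple for $\lambda\neq1,\frac13$.
\item $Y_1=0$ unless the parameters are $(-\frac12,1,0)$, those of $\mathfrak{so}_4$. Also $Y_{1/3}=0$ unless they are $(-\frac16,\frac13,\frac13)$, those of $\mathfrak{so}_8$.
\end{enumerate}
So, away from these two points, the $\g$-module $\g\otimes\g$ has length at most $7$.
\end{theorem}

Let $L_1,L_3,\dots,L_{p-2}$ be the simple objects of $\Ver_p^+$. For $\g\in\Ver_p^+$ put $\g_m=\Hom(L_m,\g)$, with $\g_7=0$ when $p=7$.

\begin{theorem}\label{thm:ver}
Let $p\geq7$, and let $\g$ be a simple linearly reductive Lie algebra in $\Ver_p^+$. Then Theorems~\ref{thm:main} and~\ref{thm:square} apply to $\g$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
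\item if $\g_5\neq0$, then $\g\cong\mathfrak{sl}(L_n)$ for some $n$;
\item if $\g_7=0$, then $\g$ belongs to the exceptional series: one can take $\gamma=\frac13$, and
\[
 2(\dim\g+2)\Tr(\ad x)^4=5(x,x)^2;
\]
\item $\dim\g_7\leq1$, unless $\g$ has the parameters of $\mathfrak{so}_8$.
\end{enumerate}
\end{theorem}

Part (i) confirms the classification conjectured in \cite{CEO24} for all simple linearly reductive Lie algebras containing $L_5$, with no bound on the rank. We do not obtain the whole classification; Remark~\ref{rem:open} says what is missing.

The new step is Theorem~\ref{thm:main}(i). That a statement of this kind forces the cubic relation is Vogel's observation \cite{Vog99}, and the deduction of (iii) is of a type familiar from \cite{Cvi08}. To prove (i), we attach to an invariant curvature tensor $T$ a tensor with five arguments. We then use the map $i:S^2\g^*\to\wedge^3\g^*$ which sends the Killing form to the Cartan $3$-form. If $i$ is injective, an identity in six variables shows that the five-argument tensor is obtained by applying $i$ to a four-argument one. This yields a quartic form which can be added to $T$ so that the sum is invariant in each \emph{pair} of arguments separately. Such a tensor is a multiple of $E$. If $i$ is not injective, then $\g$ satisfies a polynomial identity, from which we deduce that $X=0$.

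Section~2 fixes notation. Section~3 proves the main theorem, and Section~4 proves Theorem~\ref{thm:square}. Section~5 treats the Verlinde category, where the cohomology computation of \cite{EH26} is used. Section~6 contains examples and a comparison with earlier work.

\section{Preliminaries}

In Sections 2--4, $\g$ is as in Theorem~\ref{thm:main}.

\subsection{Conventions}

We write identities between morphisms using variables. A permutation of variables stands for the symmetry of $\cC$, and a repeated variable stands for symmetrization. All such identities below are obtained by linear manipulations from the Lie algebra axioms and invariance, so they hold in $\cC$. We divide only by $2$, $3$ and $5$. We identify $\g$ with $\g^*$ by the Killing form, and we use freely that the tensor product of $\cC$ is exact.

By centrality, $\End_\g(\g)=\kk$ and $(S^2\g^*)^\g=\one$. Dually, the image $\g\cdot S^2\g$ of the action map is the kernel of the Killing form $S^2\g\to\one$.

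The Casimir element $C=\sum e_ie^i$ acts on $\g$ by $1$, by the definition of the Killing form. Hence it acts on $\g\otimes\g$ by $2+2\Omega$. On invariant tensors with four arguments one has
\begin{equation}\label{eq:sum}
 \Omega_{12}+\Omega_{13}+\Omega_{14}=-1,\qquad
 \Omega_{13}=\Omega_{24},\qquad\Omega_{14}=\Omega_{23}.
\end{equation}

\subsection{The exterior square}

Let $B^n\subset Z^n\subset\wedge^n\g^*$ be the Chevalley-Eilenberg coboundaries and cocycles with trivial coefficients. By the Cartan formula, $\g$ acts trivially on $Z^n/B^n$.

\begin{lemma}\label{lem:ext}
\textup{(i)} One has $\wedge^2\g=\g\oplus X$, and $\Omega$ vanishes on $X$.

\textup{(ii)} An invariant trilinear form which is skew in two arguments is a multiple of $([x,y],z)$. One which is symmetric in two arguments is totally symmetric.

\textup{(iii)} One has $Z^2=B^2\cong\g$, and $C$ acts on $B^3$ by $2$.
\end{lemma}

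\begin{proof}
(i) The map $x\mapsto\sum e_i\wedge[e^i,x]$ splits the bracket. Also $(\Omega(x\otimes y),z\otimes v)=([x,z],[y,v])$, so the Jacobi identity gives
\[
 (\Omega(x\otimes y-y\otimes x),z\otimes v)=([x,y],[z,v]).
\]

(ii) By (i), $C$ acts on $X$ by $2$, so $\Hom_\g(X,\g)=0$. This proves the first claim. If $\theta(x,y,z)$ is invariant and symmetric in $y,z$, it follows that $\theta(x,y,z)-\theta(y,x,z)=\lambda([x,y],z)$. Alternating in all three variables gives $\lambda=0$.

(iii) We have $B^2\cong\g$ and $\wedge^2\g^*/B^2\cong X$. So $C$ acts by $2$ on $Z^2/B^2$ and on $B^3$. Since it also acts by $0$ on $Z^2/B^2$, this quotient vanishes.
\end{proof}

\subsection{Invariant tensors with four arguments}

Let $\cM$ be the space of invariant symmetric bilinear forms $P(x,y|z,v)$ on $S^2\g$. We regard them also as self-adjoint endomorphisms of the module $S^2\g$. The endomorphisms $1$, $E$, $\Omega$ correspond to the forms whose values at $(x,x|y,y)$ are
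\[
 (x,y)^2,\qquad(x,x)(y,y),\qquad([x,y],[x,y]).
\]
Since $\Omega=\frac12C-1$ is central in $\End_\g(S^2\g)$, multiplication by $\Omega$ preserves $\cM$. Note that $\Omega E=-E$.

Let $\cS\subset\cM$ be the space of totally symmetric invariant forms, and $\cR$ the space of invariant curvature tensors. For $T\in\cR$ put
\[
 \widehat T(x,y|z,v)=\tfrac12\bigl(T(x,z,y,v)+T(x,v,y,z)\bigr).
\]
One recovers $T$ by the Bianchi identity:
\begin{equation}\label{eq:recover}
 \widehat T(x,y|z,v)-\widehat T(z,y|x,v)=\tfrac32T(x,z,y,v).
\end{equation}
The plethysm $S^2\circ S^2=S^4\oplus S^{(2,2)}$ gives $\cM=\cS\oplus\widehat\cR$. The projection $\sym:\cM\to\cS$ is symmetrization.

Let $q,w\in\cS$ be the polarizations of $(x,x)^2$ and $\Tr(\ad x)^4$.

\begin{lemma}\label{lem:formulas}
One has
\[
 \widehat R_0=E-1,\qquad\widehat R_1=\Omega,\qquad
 q=\tfrac13(E+2),\qquad w=\Omega^2+\tfrac16\Omega.
\]
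Moreover,
\[
 \sym(\Omega\widehat R_0)=-q,\qquad\sym(\Omega\widehat R_1)=w,\qquad
 \sym(\Omega s)=-\tfrac13s\quad(s\in\cS).
\]
\end{lemma}

\begin{proof}
The first three formulas follow from the definitions. For the fourth, write $\xi=\ad x$ and $\eta=\ad y$. Then
\[
 \Omega^2(x,x|y,y)=\Tr\xi^2\eta^2,\qquad
 w(x,x,y,y)=\tfrac23\Tr\xi^2\eta^2+\tfrac13\Tr\xi\eta\xi\eta,
\]
and $\Tr\xi\eta\xi\eta=\Tr\xi^2\eta^2+\frac12([x,y],[x,y])$. The next two formulas follow from the first four. The last follows by symmetrizing \eqref{eq:sum}.
\end{proof}

\begin{lemma}\label{lem:skew}
Let $J$ be a skew-symmetric bilinear form on $S^2\g$ with values in any object of $\cC$. If $J(x,x|x,z)=0$, then $J=0$.
\end{lemma}

\begin{proof}
Polarization gives $J(x,x|u,z)+2J(u,x|x,z)=0$. Put $z=u$ and use $J(u,x|u,x)=0$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Alternating variables}

In this section the letters $a$ and $b$ are reserved for alternation. If $a$ occurs $n$ times in an expression, its occurrences are read from left to right as $a_1,\dots,a_n$, and the result is averaged over $S_n$ with signs. The same is done, independently, for $b$. We put
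\[
 A=[a,a],\qquad B=[b,b].
\]
The Jacobi identity gives $[a,A]=0$ and $[a,[a,y]]=\frac12[A,y]$. Define a morphism of $\g$-modules
\[
 i:S^2\g^*\to\wedge^3\g^*,\qquad(i\varphi)(a,a,a)=\varphi(A,a).
\]

For $T\in\cR$ and $s\in\cS$ put
\[
 \tau_T=T(u,[u,y],u,z),\qquad\sigma_s=s(u,u,[u,y],z).
\]
Invariance under $\ad u$ shows that both are skew in $y,z$. Invariance under $\ad y$ gives $s([y,z],u,u,u)=3\sigma_s$. Also $3\sigma_q=(u,u)([u,y],z)$. Hence substituting $(a_1,a_2,a_3)=(u,y,z)$ and multiplying by $3$ has the following effect:
\begin{equation}\label{eq:table}
\begin{aligned}
 T(a,a,[a,u],u)&\mapsto-2\tau_T,&\qquad T(A,u,a,u)&\mapsto2\tau_T,\\
 s(A,a,u,u)&\mapsto5\sigma_s,&(A,a)(u,u)&\mapsto9\sigma_q.
\end{aligned}
\end{equation}

\subsection{Recognizing $R_0$ and $R_1$}

\begin{lemma}\label{lem:R0}
Let $T\in\cR$ and $s\in\cS$ satisfy $2\tau_T+3\sigma_s=0$. Then $T\in\kk R_0$.
\end{lemma}

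\begin{proof}
Put $Q=3s-4\widehat T\in\cM$. Since $\widehat T(u,y|u,z)=-\frac12T(u,y,u,z)$, the hypothesis says that $Q(u,[u,y]|u,z)=0$. Define a bilinear form on $S^2\g$, depending linearly on $y$, by
\[
 J_y(x,x|z,v)=Q([y,x],x|z,v).
\]
It is skew-symmetric, because $Q$ is symmetric and invariant. It satisfies $J_y(u,u|u,z)=0$, so it vanishes by Lemma~\ref{lem:skew}.

Thus $Q$ is invariant in its first pair of arguments alone, and by symmetry in its second pair alone. Since $(S^2\g^*)^\g=\one$, it is a multiple of $E=q+\frac23\widehat R_0$. Now compare the components in $\widehat\cR$.
\end{proof}

\begin{lemma}\label{lem:R1}
Let $T\in\cR$ satisfy $T(a,a,A,u)=0$. Then $T\in\kk R_1$.
\end{lemma}

\begin{proof}
Substituting $v$ for one of the four alternating variables gives
\[
 T(a,a,[a,v],u)=T(v,a,A,u).
\]
Invariance of $T(a_2,a_3,u,v)$ under $\ad a_1$ gives
\[
 2T(A,a,u,v)+T(a,a,[a,u],v)-T(a,a,[a,v],u)=0.
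\]
The last two terms add up to $T(u,a,A,v)-T(v,a,A,u)$, which equals $T(A,a,u,v)$ by the Bianchi identity. Hence $T(A,a,u,v)=0$.

So $T$ is a cocycle in its first pair of arguments, and by symmetry in its second pair. By Lemma~\ref{lem:ext}(iii), it is an invariant of $B^2\otimes B^2\cong\g\otimes\g$, hence a multiple of $R_1$.
\end{proof}

\subsection{The case when $i$ is injective}

For $T\in\cR$ define an invariant $\Theta_T:\one\to\wedge^3\g^*\otimes S^2\g^*$ by
\[
 \Theta_T(a,a,a|u,u)=T(a,a,[a,u],u).
\]

\begin{lemma}\label{lem:six}
The tensor $(1\otimes i)\Theta_T:\one\to\wedge^3\g^*\otimes\wedge^3\g^*$ is symmetric.
\end{lemma}

\begin{proof}
This tensor is $\frac12(t_1+t_2)$, where
\[
 t_1=T(a,a,[a,B],b),\qquad t_2=T(a,a,[a,b],B).
\]
We must show that it is unchanged when $a$ and $b$ are interchanged. Put
\[
 m_1=T(A,a,B,b),\qquad m_2=T([a,b],a,[a,b],b).
\]
The tensor $m_1$ is unchanged by the interchange, since $T(x,y,z,v)=T(z,v,x,y)$. The interchange takes $m_2$ to the alternation of
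\[
 T([b_1,a_1],b_2,[b_3,a_2],a_3)=T([a_2,b_3],a_3,[a_1,b_1],b_2).
\]
Both sets of indices on the right are permuted cyclically, so this is again $m_2$.

Invariance of $T(a_2,a_3,b_1,[b_2,b_3])$ under $\ad a_1$ gives, term by term,
\[
 -m_1-m_1+t_2-t_1=0.
\]
Invariance of $T(a_1,a_2,[a_3,b_2],b_3)$ under $\ad b_1$ gives
\[
 -m_2-m_2+\tfrac12t_1-t_2=0,
\]
where the third term uses $[b,[a,b]]=\frac12[a,B]$. These two equations express $t_1$ and $t_2$ through $m_1$ and $m_2$.
\end{proof}

\begin{proposition}\label{prop:inj}
If $i$ is injective, then $\cR=\kk R_0+\kk R_1$.
\end{proposition}

\begin{proof}
Let $T\in\cR$, and let $\pi$ be the projection of $\wedge^3\g^*$ onto the cokernel of $i$. By Lemma~\ref{lem:six}, $(\pi\otimes i)\Theta_T=0$. Since $1\otimes i$ is injective, $(\pi\otimes1)\Theta_T=0$. Therefore $\Theta_T=(i\otimes1)P$ for a unique invariant $P$ of $S^2\g^*\otimes S^2\g^*$. Since $(i\otimes i)P$ is symmetric, so is $P$.

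Write $P=s+\widehat{T'}$ with $s\in\cS$ and $T'\in\cR$. Both depend linearly on $T$, and
\begin{equation}\label{eq:key}
 T(a,a,[a,u],u)=s(A,a,u,u)+T'(A,u,a,u).
\end{equation}
Polarize \eqref{eq:key} in $u$, and alternate one copy of $u$ with $a_1,a_2,a_3$. On the left, the term $T(a,a,[a,u],a)$ vanishes by the Bianchi identity. On the right, the term with $s$ vanishes by symmetry. What remains is
\[
 T(a,a,A,u)=T'(A,u,a,a)-T'(A,a,a,u)=\tfrac32T'(a,a,A,u),
\]
again by the Bianchi identity. By Lemma~\ref{lem:R1}, $T-\frac32T'\in\kk R_1$.

Since $R_1(a,a,[a,u],u)=-R_1(A,u,a,u)$, for $T=R_1$ we have $T'=-R_1$ and $T-\frac32T'=\frac52R_1$. So after subtracting a multiple of $R_1$ from $T$, we may assume that $T'=\frac23T$. Applying \eqref{eq:table} to \eqref{eq:key} then gives
\[
 -2\tau_T=5\sigma_s+\tfrac43\tau_T,
\]
that is, $2\tau_T+3\sigma_s=0$. By Lemma~\ref{lem:R0}, $T\in\kk R_0$.
\end{proof}

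\subsection{The case when $i$ is not injective}

For ordinary Lie algebras, the elements of $\ker i$ are called commutative $2$-cocycles. Their connection with the standard identity of degree five is due to Filippov \cite{Fil98} and to Dzhumadil'daev and Zusmanovich \cite{DZ10}. We give a proof which works in $\cC$.

\begin{lemma}\label{lem:standard}
If $i$ is not injective, then $(\ad A)^2=0$.
\end{lemma}

\begin{proof}
Let $N=\ker i$, regarded as a submodule of $\g\otimes\g^*$, and let $\varphi$ be a variable in $N$. The equation $i\varphi=0$ means that $\varphi[x,y]=-[\varphi x,y]-[x,\varphi y]$, or equivalently
\begin{equation}\label{eq:anti}
 \varphi\circ\ad x+\ad x\circ\varphi=-\ad(\varphi x).
\end{equation}
Put $D=\ad a$ and $D'=\ad(\varphi a)=-\varphi D-D\varphi$. Then
\[
 \ad A=2D^2,\qquad\varphi A=-2[a,\varphi a],\qquad\ad[a,\varphi a]=DD'+D'D.
\]
So \eqref{eq:anti} with $x=A$ becomes
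\begin{equation}\label{eq:three}
 \varphi D^2+D\varphi D+D^2\varphi=0.
\end{equation}
This implies $\varphi D^3=D^3\varphi$. Next,
\[
 0=-\varphi[a,A]=[\varphi a,A]-2[a,[a,\varphi a]]=-2[A,\varphi a],
\]
so $D^2$ commutes with $D'$. Together with $\varphi D^3=D^3\varphi$, this gives $D\varphi D^2=D^2\varphi D$.

Thus $D\varphi D^3=D^2\varphi D^2=D^3\varphi D$. By \eqref{eq:three} these three terms add up to zero, so each vanishes. Multiplying \eqref{eq:three} by $D^2$ on the right, we get $\varphi D^4=0$.

Hence the image of $D^4$ lies in the kernel of the map $\g\to N^*\otimes\g$. This kernel is an ideal, and it is proper because $N\neq0$. So it is zero.
\end{proof}

\begin{proposition}\label{prop:noninj}
If $i$ is not injective, then $X=0$ and $\cR=\kk R_0$.
\end{proposition}

\begin{proof}
The morphism $i\Omega:S^2\g\to\wedge^3\g^*$ sends $u\otimes u$ to the $3$-form $([A,u],[a,u])$. The differential of this form is a multiple of
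\[
 ([A,u],[A,u])=-(u,(\ad A)^2u),
\]
which vanishes by Lemma~\ref{lem:standard}. So $i\Omega$ takes values in $Z^3$, and it maps $\g\cdot S^2\g$ into $B^3$. By Lemma~\ref{lem:ext}(iii), the morphism $(C-2)\,i\Omega=2\,i\Omega^2$ vanishes on $\g\cdot S^2\g$. Therefore it factors through the Killing form.

By Lemmas~\ref{lem:ext}(ii) and~\ref{lem:formulas}, this means that
\[
 w(A,a,u,u)-\tfrac16R_1(A,u,a,u)=\lambda(A,a)(u,u)
\]
for some $\lambda\in\kk$. By \eqref{eq:table}, we get $2\tau_{R_1}+3\sigma_s=0$ with $s=18\lambda q-10w$. Lemma~\ref{lem:R0} now shows that $R_1$ is a multiple of $R_0$, and this multiple is nonzero.

As forms on $\wedge^2\g$, the tensor $R_0$ is nondegenerate, while $X$ lies in the kernel of $R_1$. So $X=0$. Then $\cR$ embeds in $\End_\g(\wedge^2\g)=\kk$.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:main}}

Part (i) follows from Propositions~\ref{prop:inj} and~\ref{prop:noninj}.

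For (ii), Lemma~\ref{lem:formulas} gives $(\Omega+\frac13)w\in\widehat\cR$. By (i), there are $\mu,\nu\in\kk$ with
\begin{equation}\label{eq:cubic}
 (\Omega+\tfrac13)(\Omega^2+\tfrac16\Omega)=\mu(E-1)+\nu\Omega.
\end{equation}
They are unique if $X\neq0$, since then $R_0$ and $R_1$ are independent. Define $\alpha,\beta,\gamma$ by
\[
 (t+\alpha)(t+\beta)(t+\gamma)=t(t+\tfrac13)(t+\tfrac16)-\nu t+\mu.
\]
Then $\alpha+\beta+\gamma=\frac12$ and $\alpha\beta\gamma=\mu$, and \eqref{eq:cubic} is the required relation. On $\one\subset S^2\g$ we have $\Omega=-1$ and $E=\dim\g$, which gives the dimension formula.

For (iii), we first note that
\[
 \textstyle\sum R_1(e_i,[e^i,x],z,v)=(x,[z,v]),\qquad
 \sum R_0(e_i,[e^i,x],z,v)=-2(x,[z,v]).
\]
Hence
\begin{equation}\label{eq:half}
 R_1\in\kk R_0\quad\Longrightarrow\quad R_1=-\tfrac12R_0.
\end{equation}
Write the cubic form as $(x\circ y,z)$, where $\circ:S^2\g\to\g$. Since $\g$ is simple, $\circ$ is surjective. So the form $P(x,y|z,v)=(x\circ y,z\circ v)$ is nonzero. As an endomorphism, $P$ factors through $\g$, so $(\Omega+\frac12)P=0$. By (i) we may write
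\[
 P=s+c_0\widehat R_0+c_1\widehat R_1,\qquad s\in\cS.
\]

We claim that $c_1\neq0$. Otherwise, applying $\sym$ to $(\Omega+\frac12)P=0$ gives $s=6c_0q$. Then $P=3c_0(E+1)$ with $c_0\neq0$, and $(\Omega+\frac12)P=0$ becomes $\Omega=\frac12(E-1)$. This says that $R_1=\frac12R_0$, contradicting \eqref{eq:half}.

Rescale $\circ$ so that $c_1=-\frac16$. By \eqref{eq:recover},
\begin{equation}\label{eq:assoc}
 (x\circ y)\circ z-x\circ(y\circ z)=\tfrac32c_0\bigl((x,y)z-(y,z)x\bigr)-\tfrac14[[x,z],y].
\end{equation}
Define a unital multiplication on $\one\oplus\g$ by
\[
 xy=-\tfrac32c_0(x,y)+x\circ y+\tfrac12[x,y].
\]
Its commutator is the bracket. The component of $(xy)z-x(yz)$ in $\one$ vanishes, because $(x\circ y,z)$ and $([x,y],z)$ are cyclically symmetric. In the component in $\g$, the terms containing both operations add up to
\[
 \tfrac12\bigl([x\circ y,z]+[x,y]\circ z-[x,y\circ z]-x\circ[y,z]\bigr).
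\]
This vanishes because $\g$ acts by derivations of $\circ$. The other terms cancel by \eqref{eq:assoc} and the identity $[[x,y],z]-[x,[y,z]]=[[x,z],y]$. So the multiplication is associative. \qed

\section{The tensor square in the linearly reductive case}

We now prove Theorem~\ref{thm:square}. Simple summands of tensor powers of $\g$ have nonzero dimension, since they are simple objects of a semisimple symmetric tensor category. In particular $\dim\g\neq0$, so $S^2\g=\one\oplus\ker E$. The Casimir element acts on simple modules by scalars. Thus the two decompositions follow from Lemma~\ref{lem:ext}(i) and Theorem~\ref{thm:main}(ii).

We will use that a semisimple module with a nondegenerate invariant symmetric form is an orthogonal sum of simple modules and of pairs $V\oplus V^*$ with $V$ simple.

\subsection{The module $X$}

Let $\omega$ be an invariant alternating $4$-form. By Lemma~\ref{lem:ext}(i),(ii), $\Omega_{12}\omega$ is a multiple of $R_1$, whose alternation is zero. By \eqref{eq:sum}, this alternation also equals $-\frac13\omega$. So $\omega=0$.

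Since $S^2\circ\wedge^2=\wedge^4\oplus S^{(2,2)}$, every invariant symmetric form on $\wedge^2\g$ therefore lies in $\cR$. The form $R_1$ vanishes on $X$, so the invariant symmetric forms on $X$ are the multiples of $R_0$. Hence $X$ has at most one orthogonal summand, which proves (i).

\subsection{The modules $Y_\lambda$}

\begin{lemma}\label{lem:noskew}
Every invariant skew-symmetric form $J$ on $S^2\g$ satisfies $\Omega J=-J$.
\end{lemma}

\begin{proof}
The form $J(x_1,x_2|x_3,x_4)$ changes sign under the permutation $(13)(24)$. So it is the sum of a tensor skew in $x_1,x_3$ and symmetric in $x_2,x_4$, and a tensor with the opposite symmetries. By \eqref{eq:sum} and Lemma~\ref{lem:ext}(i),(ii),
\[
 \Omega_{13}J=\theta([x_1,x_3],x_2,x_4)+\theta'([x_2,x_4],x_1,x_3),
\]
where $\theta,\theta'$ are invariant symmetric cubic forms. Such forms vanish on $([x,y],x,x)$. Hence $\Omega_{13}J$ vanishes at $(x,x,x,y)$, and the same argument applies to $\Omega_{14}J$. By \eqref{eq:sum}, the skew-symmetric form $(\Omega+1)J$ vanishes at $(x,x|x,y)$. Now apply Lemma~\ref{lem:skew}.
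\end{proof}

Let $\cM_0$ be the span of $1,E,\Omega,\Omega^2$. By Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:formulas},
\begin{equation}\label{eq:M0}
 (\Omega+\tfrac13)\cM\subset\cM_0.
\end{equation}
So for $\lambda\neq\frac13$, every self-adjoint endomorphism of $Y_\lambda$, extended by zero, lies in $\cM_0$. It is therefore a scalar on $Y_\lambda$. For $\lambda\neq1$, Lemma~\ref{lem:noskew} shows that $Y_\lambda$ has no nonzero skew-adjoint endomorphisms. This proves (ii).

If $Y_1\neq0$, then one parameter is $1$. By the dimension formula, another is $0$, and the third is then $-\frac12$.

Finally, suppose that $Y_{1/3}\neq0$. Then $X\neq0$, since otherwise $\Omega=\frac12$ on $\ker E$ by \eqref{eq:half}. Let $P\in\cM$ be the projection onto an orthogonal summand $V$ or $V\oplus V^*$ of $Y_{1/3}$, with $V$ simple. Then $\Tr P\neq0$ and $\Tr(EP)=0$. These two traces agree on $\cS$, so $P\notin\cS$.

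Write $P=s+c_0\widehat R_0+c_1\widehat R_1$ with $s\in\cS$ and $(c_0,c_1)\neq(0,0)$. Applying $\sym$ to $(\Omega+\frac13)P=0$ gives $c_1w=c_0q$. On $Y_{1/3}$ we have $q=\frac23$ and $w=\frac1{18}$. Hence $c_1\neq0$ and $w=\frac1{12}q$. For any scalar $c$,
\begin{equation}\label{eq:exc}
 w=cq\quad\Longrightarrow\quad
 (\Omega+\tfrac13)\bigl(\Omega^2+\tfrac16\Omega-\tfrac23c\bigr)=-\tfrac29cE.
\end{equation}
For $c=\frac1{12}$ the left side is $(\Omega+\frac13)^2(\Omega-\frac16)$. So the parameters are $(-\frac16,\frac13,\frac13)$, which proves (iii). \qed

\section{Applications to the Verlinde category}

Let $p\geq7$, and let $\g$ be a simple linearly reductive Lie algebra in $\Ver_p^+$. Thus all $\g$-modules in $\Ver_p^+$ are semisimple. We use the following results of Etingof and Hu.

\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.3em]
\item The algebra $H^\bullet=H^\bullet_{\CE}(\g)\cong(\wedge^\bullet\g^*)^\g$ is an exterior algebra with $\dim\g_m$ generators in each odd degree $m\geq3$. For every finite module $V$ one has $H^\bullet_{\CE}(\g,V)\cong H^\bullet\otimes V^\g$ \cite[Theorem~1.1]{EH26}.
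\item Let $\mathfrak s\cong L_3$ be the Lie algebra of the fundamental group of $\Ver_p^+$. There is an embedding $\mathfrak s\to\g$ which induces the canonical action of $\mathfrak s$ on $\g$ \cite[Remark~4.1]{EH26}.
\end{enumerate}

By (b), $\g_3\neq0$, and the $\g$-invariants in tensor products of $\g$ and $\g^*$ are multiples of $\one$.

\subsection{The Killing form and invariants of low degree}

\begin{lemma}\label{lem:killing}
The Lie algebra $\g$ is central simple, its Killing form is nondegenerate, and $\dim\g_3=1$.
\end{lemma}

\begin{proof}
Centrality follows from the preceding observation and Schur's lemma.

Let $\omega$ be an invariant alternating $3$-form. By the Cartan formula, $\omega(x,-,-)$ is a cocycle. Since $H^1=H^2=0$, we have $\omega(x,y,z)=\kappa(x,[y,z])$ for a unique invariant bilinear form $\kappa$. By Schur's lemma, $\dim\g_3=\dim H^3\leq1$, so equality holds.

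Take $\omega\neq0$. Then $\kappa$ is nondegenerate. It is symmetric, since $\g=[\g,\g]$ and
\[
 \kappa(x,[y,z])=\kappa(y,[z,x])=\kappa([y,z],x).
\]
By semisimplicity, the lines $(\wedge^3\g)^\g$ and $(\wedge^3\g^*)^\g$ are dual to each other. So the contraction of $\omega$ with itself by means of $\kappa$ is nonzero. Up to sign, this number is the contraction of the Killing form with $\kappa^{-1}$. Hence the Killing form is nonzero, and it is nondegenerate by simplicity.
\end{proof}

\begin{lemma}\label{lem:weil}
Let $I^n=(S^n\g^*)^\g$. Then $\dim I^3=\dim\g_5$ and $\dim I^4=1+\dim\g_7$.
\end{lemma}

\begin{proof}
We use the classical transgression argument. Let $W=S\g^*\otimes\wedge\g^*$ be the Weil algebra, with generators in degrees $2$ and $1$. Taking the odd generators and their differentials as new generators identifies $W$ with the Koszul complex of the object $\g^*$.

The homology of this complex is generated by classes in $S^{p-m}\g^*\otimes\wedge^m\g^*$ with $m\leq p-2$; see \cite[Proposition~5.1]{Eti18} and \cite[Proposition~3.1]{EH26}. They have degree $2p-m\geq9$. So $H^n(W)=0$ for $1\leq n\leq8$.

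Filter $W$ by the symmetric degree. By (a), the spectral sequence starts with $I^j\otimes H^l$ in total degree $2j+l$, and all differentials increase $j$. We have $I^1=0$ and $\dim I^2=\dim H^3=1$. Also $H^l=0$ for $l=1,2,4,6$, and $\dim H^l=\dim\g_l$ for $l=5,7$.

The only terms in degrees $5$ and $6$ are $H^5$ and $I^3$. All differentials vanish on $I^3$, so $H^5\cong I^3$. In degree $7$ the terms are $H^7$ and $I^2\otimes H^3$. They receive no differentials, and the only term in degree $8$ with $j>0$ is $I^4$. Hence $\dim I^4=\dim H^7+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ver}}

Theorems~\ref{thm:main} and~\ref{thm:square} apply by Lemma~\ref{lem:killing}.

(i) By Lemma~\ref{lem:weil}, $\g$ has a cubic invariant. By Theorem~\ref{thm:main}(iii), $\one\oplus\g$ is a quotient algebra of $U(\g)$. By (b) and Tannakian reconstruction, $U(\g)$ is a product of internal matrix algebras $V\otimes V^*$; see \cite[Section~8]{Del90} and \cite[Section~4]{EH26}. So $\one\oplus\g$ is a product of some of them.

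Since $\Hom(\one,\g)=0$ by \cite[Proposition~2.5]{EH26}, the object $\one$ occurs in $\one\oplus\g$ exactly once. Hence there is only one factor, and its object $V$ is simple in $\Ver_p^+$. Thus $\one\oplus\g\cong L_n\otimes L_n^*$ as an algebra, and $\g\cong\mathfrak{sl}(L_n)$.

(ii) We have $q\neq0$. Indeed, otherwise $E=-2$ and $\Omega=-1$ on $S^2\g$. Then $R_1=\frac13R_0$, contradicting \eqref{eq:half}. By Lemma~\ref{lem:weil}, $\cS=\kk q$, so $w=cq$ for some $c$. By \eqref{eq:exc}, we can take $\gamma=\frac13$. Evaluating $w=cq$ on $\one\subset S^2\g$ gives $\frac56=\frac c3(\dim\g+2)$, which yields the stated identity.

(iii) If $Y_{1/3}=0$, then $\Omega+\frac13$ is invertible on $\cM$. So $\cM=\cM_0$ by \eqref{eq:M0}, and $\cS=\sym\cM_0$ is spanned by $q$ and $w$. Now apply Lemma~\ref{lem:weil}. \qed

\section{Examples}

In our normalization, the parameters of the familiar series are
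\[
\begin{array}{ll}
 \mathfrak{sl}_n:&\frac1{2n}(-2,\,2,\,n),\\[4pt]
 \mathfrak{so}_n:&\frac1{2n-4}(-2,\,4,\,n-4),\\[4pt]
 \text{exceptional}:&\bigl(-\frac1{h^\vee},\,\frac16+\frac1{h^\vee},\,\frac13\bigr),
\end{array}
\]
where $h^\vee$ is the dual Coxeter number.

\subsection{A congruence for the exponents}

Theorem~\ref{thm:ver} restricts the objects of $\Ver_p^+$ which can carry a linearly reductive bracket.

\begin{corollary}\label{cor:congruence}
Let $p\geq7$, and let $\g=\bigoplus_iL_{2m_i+1}$ be a simple linearly reductive Lie algebra in $\Ver_p^+$ with $\g_7=0$. Put $N_r=\sum_i\sum_{j=-m_i}^{m_i}j^r$. Then
\[
 2(N_0+2)N_4\equiv5N_2^2\pmod p.
\]
\end{corollary}

\begin{proof}
Restrict the identity of Theorem~\ref{thm:ver}(ii) to $\mathfrak s$. Let $f$ be half the Killing quadratic form of $\mathfrak s$. For $r=2,4$, the trace of $x^r$ on $L_{2m+1}$ equals $f(x)^{r/2}\sum_{j=-m}^mj^r$. Indeed, this holds for $\mathfrak{sl}_2$ and survives semisimplification. Finally, $f^2\neq0$, since its contraction with $f^{-1}$ is $\frac53f$.
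\end{proof}

For example, consider Newton's Lie algebra $L_3\oplus L_{15}\oplus L_{27}$ in characteristic $29$ \cite{New26}. It does not contain $L_7$, so it belongs to the exceptional series. Here
\[
 (N_0,N_2,N_4)=(45,\,1920,\,187896)\equiv(16,6,5)\pmod{29},
\]
and both sides of the congruence reduce to $180$. On the line $\gamma=\frac13$ the dimension formula reads $\alpha\beta(\dim\g+2)=-\frac53$, so the dimension determines the parameters. Since $45\equiv248\pmod{29}$, they are those of $E_8$. This agrees with the construction of this Lie algebra as a semisimplification of $E_8$.

\subsection{Comparison with earlier results}

For complex simple Lie algebras, the structure of $X$ follows from Kostant's theorem on abelian ideals of a Borel subalgebra \cite{Kos65}. The space $\End_\g(X)$ is then the fourth cohomology of the affine Grassmannian. Kumar \cite{Kum08} used this identification, in all degrees, to study invariants of $\wedge\g\otimes\wedge\g$. It suggested the proof above: the tensor $\Theta_T$ arises when one tries to extend $T$ to a cocycle on $\g[t,t^{-1}]$. These results depend on the Weyl group, and none of them is used here.

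In the categorical treatments \cite{Del96,Vog99,Cvi08}, the decomposition of $\g\otimes\g$, or a bound on its invariant tensors, is a hypothesis. It is inherited by Lie algebras obtained from known ones by interpolation or semisimplification. Theorem~\ref{thm:main} derives Vogel's relation from central simplicity and the Killing form alone. For general Lie theory in symmetric tensor categories, including the Killing form, see \cite{ACEOPS26}.

\begin{remark}\label{rem:open}
Two cases of the classification in $\Ver_p^+$ are not settled here. If $\g_5=0$ and $\g_7\neq0$, the list in \cite{CEO24} predicts that $\g$ has type $B$, $C$ or $D$. We have shown that $\g$ has Vogel parameters, but we have not constructed a vector representation. If $\g_7=0$, we have placed $\g$ in the exceptional series, but we have not listed the members of this series.
\end{remark}

\begin{thebibliography}{ACEOPS26}

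\bibitem[ACEOPS26]{ACEOPS26}
I.~Angiono, A.~Czenky, P.~Etingof, V.~Ostrik, J.~Plavnik, and G.~Sanmarco, \emph{Lie algebras in symmetric tensor categories}, arXiv:2610.27492.

\bibitem[CEO24]{CEO24}
K.~Coulembier, P.~Etingof, and V.~Ostrik, \emph{Asymptotic properties of tensor powers in symmetric tensor categories}, Pure Appl. Math. Q. \textbf{20} (2024); arXiv:2301.09804.

\bibitem[Cvi08]{Cvi08}
P.~Cvitanovi\'c, \emph{Group theory: birdtracks, Lie's, and exceptional groups}, Princeton University Press, 2008.

\bibitem[Del90]{Del90}
P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, Vol.~II, Birkh\"auser, 1990.

\bibitem[Del96]{Del96}
P.~Deligne, \emph{La s\'erie exceptionnelle de groupes de Lie}, C. R. Acad. Sci. Paris S\'er. I \textbf{322} (1996).

\bibitem[DZ10]{DZ10}
A.~Dzhumadil'daev and P.~Zusmanovich, \emph{Commutative $2$-cocycles on Lie algebras}, J. Algebra \textbf{324} (2010).

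\bibitem[Eti18]{Eti18}
P.~Etingof, \emph{Koszul duality and the PBW theorem in symmetric tensor categories in positive characteristic}, Adv. Math. \textbf{327} (2018); arXiv:1603.08133.

\bibitem[EGNO15]{EGNO15}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem[EH26]{EH26}
P.~Etingof and S.~Hu, \emph{Chevalley-Eilenberg cohomology of linearly reductive Lie algebras in the Verlinde category}, arXiv:2608.01576.

\bibitem[Fil98]{Fil98}
V.~T. Filippov, \emph{On $\delta$-derivations of Lie algebras}, Siberian Math. J. \textbf{39} (1998).

\bibitem[Kos65]{Kos65}
B.~Kostant, \emph{Eigenvalues of a Laplacian and commutative Lie subalgebras}, Topology \textbf{3} (1965), suppl.~2.

\bibitem[Kum08]{Kum08}
S.~Kumar, \emph{On the Cachazo-Douglas-Seiberg-Witten conjecture for simple Lie algebras}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[LM06]{LM06}
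J.~M. Landsberg and L.~Manivel, \emph{A universal dimension formula for complex simple Lie algebras}, Adv. Math. \textbf{201} (2006).

\bibitem[New26]{New26}
J.~Newton, \emph{Small Lie algebras in the Verlinde category}, arXiv:2608.10585.

\bibitem[Vog99]{Vog99}
P.~Vogel, \emph{The universal Lie algebra}, preprint, 1999.

\bibitem[Vog11]{Vog11}
P.~Vogel, \emph{Algebraic structures on modules of diagrams}, J. Pure Appl. Algebra \textbf{215} (2011).

\end{thebibliography}

\end{document}
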